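\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem{construction}[thm]{Construction}
\newtheorem{claim}[thm]{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

\title{The exponents in ordered Ramsey numbers of forests and bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the exponents in two recent bounds of Gishboliner and Li.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item For all $2\le k\le n$, the maximum of $R_<(F,F)$ over $n$-vertex ordered forests $F$ with $\chi_<(F)\le k$ is $n^{\Theta(\log k)}$. The lower bound is new. For large fixed $k$, it determines the optimal exponent within a factor of $5$. We also show that almost every ordered matching has ordered Ramsey number $n^{\Theta(\log n)}$, which closes a gap left by Conlon, Fox, Lee and Sudakov.
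\item There are ordered graphs $H$ with maximum degree $2$ and $\chi_<(H)\le k$ for which $R_<(H,K_n)\ge n^{\Omega(k^{1/3})}$. Hence the exponent cannot be bounded in terms of the maximum degree alone.
\end{enumerate}
\end{abstract}

\section{Introduction}

In an \emph{ordered graph} the vertex set is linearly ordered, and embeddings must be increasing. We write $R_<(G,H)$ for the least $N$ such that, however the edges of the ordered $K_N$ are colored red and blue, there is a red $G$ or a blue $H$. We write $\chi_<(H)$ for the \emph{interval chromatic number} of $H$, the least $k$ such that $V(H)$ splits into $k$ intervals spanning no edges. Throughout, $\log$ is the binary logarithm and $\ln$ is the natural one.

The basic theory of these numbers is due to Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK} and to Conlon, Fox, Lee and Sudakov~\cite{CFLS}. Later developments are surveyed in~\cite{Balko}.

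\subsection{Bounds on $R_<(F,F)$}

Gishboliner and Li~\cite[Theorem~1.1]{GL}, extending a bound for matchings from~\cite{CFLS}, proved that
\begin{equation}\label{eq:GL}
R_<(F,H)\le 1+(n-1)^{\lceil\log\chi_<(H)\rceil}(m-1)
\end{equation}
for every ordered forest $F$ on $n\ge2$ vertices and every ordered graph $H$ on $m$ vertices. Let $\rho(n,k)$ be the maximum of $R_<(F,F)$ over $n$-vertex ordered forests with $\chi_<(F)\le k$. They asked~\cite[Question~1.2]{GL} for the least $c(k)$ such that $\rho(n,k)\le n^{c(k)+o(1)}$ when $k$ is fixed. The lower bounds in~\cite{BJV,CFLS} give $c(k)\ge2$. To our knowledge, nothing better was known for any $k$.

Our main result turns the diagonal case of~\eqref{eq:GL} into a two-sided estimate, valid for all $n$ and $k$.

\begin{thm}\label{thm:main}
For all integers $2\le k\le n$,
\[
\rho(n,k)=n^{\Theta(\log k)},
\]
with absolute implied constants. Moreover, as $k\to\infty$,
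\[
\frac{\log k}{2\log 5}-O(\log\log k)\le c(k)\le 1+\lceil\log k\rceil .
\]
Both lower bounds hold already for forests of maximum degree at most $1$.
\end{thm}

In particular, $c(k)\ge0.21\log k$ for all large $k$.

The case of unrestricted interval chromatic number has a longer history. It was shown in~\cite{BCKK,CFLS} that some $n$-vertex ordered matchings have ordered Ramsey number $n^{\Omega(\log n/\log\log n)}$. In~\cite{CFLS} this was proved for almost all of them, along with the general upper bound $n^{O(\log n)}$, and closing the gap was posed as a problem. A corresponding $\log\log n$ loss appears in the recent multicolor bounds of Li~\cite{Li}. We show that for two colors the upper bound is the truth.

\begin{thm}\label{thm:random}
Let $M$ be a uniformly random perfect matching on $[n]$, where $n$ is even. With probability tending to $1$, the following hold.
\begin{enumerate}
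\item $R_<(M,M)=n^{\Theta(\log n)}$.
\item $R_<(M,K_k)=n^{\Theta(\log k)}$ for all $2\le k\le 2^{n^{1/25}}$.
\item Some $M$-free ordered graph has chromatic number at least $2^{n^{1/25}}$.
\end{enumerate}
\end{thm}

Item~2 shows that the exponent in~\eqref{eq:GL} has the right order for cliques as well. Some restriction on $k$ is needed there, since $M$-free graphs have bounded chromatic number by a result of Bourneuf, Cocquet, Tang and Thomass\'e~\cite{BCTT}. Item~3 improves the bound $2^{2^{\Omega(\sqrt{\log n})}}$ of Li~\cite{Li}.

The earlier lower bounds come from lexicographic powers of a Ramsey coloring. Such a power decides the color of a pair at the first coordinate where its two vertices differ. Each coordinate then costs a factor equal to the clique number of the base coloring, and this causes the $\log\log n$ loss.

We instead decide only a sparse random set of pairs at each coordinate, and postpone the others. This is inspired by Fox's construction of dense matrices with no large interval minor~\cite{Fox}, in which random dyadic rectangles are deleted. Our main new ingredient is Lemma~\ref{lem:covered}. It shows that the clique number of the decided pairs grows by only a constant factor per coordinate.

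We do not lower the upper bound~\eqref{eq:GL}. By Theorem~\ref{thm:main}, its exponent can be reduced by at most a constant factor, and that constant remains open.

\begin{que}
Does $c(k)/\log k$ converge, and if so, to what limit?
\end{que}

\subsection{Bounds on $R_<(H,K_n)$}

Let $f(\Delta,k)$ be the infimum of all $f$ such that $R_<(H,K_n)=O_H(n^f)$ whenever $\Delta(H)\le\Delta$ and $\chi_<(H)\le k$. Gishboliner and Li~\cite[Theorem~1.4]{GL} proved that $f(\Delta,k)$ is finite, with a bound that is doubly exponential in $k$.

For unordered graphs, the maximum degree alone controls the exponent. Alon, Krivelevich and Sudakov~\cite{AKS} obtained the exponent $O(\Delta^2)$, and Dragani\'c and Sudakov~\cite{DS} recently obtained $O(\Delta)$. In the ordered setting, $f(1,k)=1$ for all $k\ge2$ by~\cite{BCTT}. One might therefore hope to remove $k$ altogether. We show that this is impossible as soon as $\Delta=2$.

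\begin{thm}\label{thm:triangles}
There is an absolute constant $\gamma>0$ such that the following hold for every $k\ge3$.
\begin{enumerate}
\item There is an ordered vertex-disjoint union of triangles $H$ with $\chi_<(H)\le k$ such that $R_<(H,K_n)\ge n^{\gamma k^{1/3}}$ for all large $n$. Thus $f(2,k)\ge\gamma k^{1/3}$.
\item Every ordered vertex-disjoint union of cliques $H$ with $\chi_<(H)\le k$ satisfies $R_<(H,K_n)=O_H(n^{k^2-1})$.
\end{enumerate}
\end{thm}

Item~2 is a short consequence of a theorem of Klazar and Marcus~\cite{KM}. Together, the two items show that the optimal exponent for unions of cliques is $k^{\Theta(1)}$. For general graphs of bounded degree, the bound of~\cite{GL} remains the best that we know.

\begin{que}
Is $f(\Delta,k)$ bounded by a polynomial in $\Delta$ and $k$?
\end{que}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:random}}

For vertex sets $S,S'$, we write $S<S'$ if all of $S$ precedes all of $S'$. Call an ordered graph \emph{$(k,t)$-rich} if it has nonempty vertex sets
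\[
S_{1,1}<\dots<S_{1,t}<S_{2,1}<\dots<S_{2,t}<\dots<S_{k,1}<\dots<S_{k,t}
\]
with an edge between $S_{a,i}$ and $S_{b,j}$ whenever $a\ne b$. We call these sets \emph{segments}, and we call $S_{a,1},\dots,S_{a,t}$ the $a$th \emph{block}.

Using exactly one edge for each required pair, with all endpoints distinct, gives a $(k,t)$-rich matching $M(k,t)$. It has at most $(kt)^2$ vertices and interval chromatic number at most $k$.

\begin{lem}\label{lem:rich}
Let $B,h\ge2$ and $L,r,t\ge1$ be integers with
\[
t\ge 2h^2L^3(32B)^{r+1}\ln B,
\]
and put $\omega=(5+2/r)^{L/r}$. Let $H$ be an $((L+1)h,t)$-rich ordered graph.
\begin{enumerate}
\item There is an $H$-free ordered graph $G$ on $B^L$ vertices with $\alpha(G)\le\omega$.
\item If $h>\omega$, then $R_<(H,H)>B^L$.
\end{enumerate}
\end{lem}

We first deduce the two theorems. All of their upper bounds follow from~\eqref{eq:GL}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
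Every $n$-vertex forest $F$ has $R_<(F,F)\ge n$, so for the first statement we may assume that $k\ge2^{144}$. Set
\begin{equation}\label{eq:parameters}
r=1,\quad L=\left\lfloor\frac{\log k}{144}\right\rfloor,\quad
B=\lfloor n^{1/18}\rfloor,\quad h=8^L,\quad t=2^{20L}B^3 .
\end{equation}
Then $h>7^L=\omega$, and $2h^2L^3(32B)^2\ln B\le 2^{11+9L}B^3\le t$. The number of blocks $k_0=(L+1)h$ satisfies $k_0\le16^L\le k$, and
\begin{equation}\label{eq:size}
k_0t\le 2^{24L}B^3\le k^{1/6}n^{1/6}\le n^{1/3}.
\end{equation}
Add isolated vertices at the right end of $M(k_0,t)$ to obtain an $n$-vertex forest $F$ with $\chi_<(F)\le k$. By Lemma~\ref{lem:rich}, $R_<(F,F)>B^L=n^{\Omega(\log k)}$.

Now fix a large $k$, and let $s$ be the largest integer with $2(s^2+1)5^s\le k$. Thus $s=\log k/\log5-O(\log\log k)$. Take $r=s$, $L=s^2$ and $h=2\cdot5^s$. Then $(L+1)h\le k$ and
\[
\omega=(5+2/s)^s\le e^{2/5}5^s<h .
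\]
We may take $t=O_k(B^{s+1}\ln B)$. Hence $M((L+1)h,t)$ has at most $n$ vertices for some $B=n^{1/(2s+2)-o(1)}$. Lemma~\ref{lem:rich} now gives
\[
c(k)\ge\frac{s^2}{2s+2}\ge\frac{s-1}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
As in~\cite{CFLS}, we use that a random matching joins any two long intervals. Split $[n]$ into $\lfloor n^{1/3}\rfloor$ intervals of size at least $a=\lfloor n^{2/3}\rfloor$. Given two of them, reveal the partners of the vertices of the first one by one. This takes at least $a/2$ steps. Until the second interval is hit, each step hits it with probability at least $a/n$.

So the two intervals are joined by an edge with probability at least $1-e^{-a^2/(2n)}$. By a union bound, with high probability $M$ is $(k_0,t)$-rich whenever $k_0t\le n^{1/3}$. Item~1 follows by using the parameters~\eqref{eq:parameters} with $k=n$, in view of~\eqref{eq:size}.

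For the other items, take $r=1$, $h=2$, $B=\lfloor n^{1/18}\rfloor$, an integer $1\le L\le n^{1/25}$, and $t=2^{13}L^3B^3$. For large $n$ we have $(L+1)ht\le2^{15}L^4B^3\le n^{1/3}$. So Lemma~\ref{lem:rich} gives an $M$-free graph with $B^L$ vertices and independence number at most $7^L$.

For $k\ge8$, the choice $L=\lfloor\frac13\log k\rfloor$ proves Item~2. For $k<8$, the trivial bound $R_<(M,K_k)\ge n$ suffices. Finally, for $L=\lfloor n^{1/25}\rfloor$ the chromatic number is at least $(B/7)^L\ge2^{n^{1/25}}$, which proves Item~3.
\end{proof}

We now prepare for the proof of Lemma~\ref{lem:rich}. A \emph{node} of \emph{depth} $j$, where $0\le j\le L$, is a word in $[B]^j$. Its \emph{ancestors} are its prefixes, including itself, and its \emph{children} are its extensions by one letter. The nodes of depth $L$ are the \emph{leaves}. Nodes of equal depth are ordered lexicographically, so the leaves below any node form an interval.

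A \emph{subtree} is a nonempty set of nodes that is closed under taking ancestors. A subtree with $s$ nodes can be encoded by listing, in breadth-first order, which children of each of its nodes are present. Hence the number of subtrees with $s$ nodes is at most
\begin{equation}\label{eq:subtrees}
\binom{Bs}{s-1}\le(eB)^s .
\end{equation}

\begin{construction}\label{con:marks}
Let $B\ge2$ and $L,r\ge1$ be integers, and let $0<p<1$. A pair of nodes of depth $j$ is \emph{eligible} if $j>r$ and their ancestors at depth $j-r$ are distinct. \emph{Mark} each eligible pair independently with probability $p$.

For $i\le j$, two nodes of depth $j$ are \emph{$i$-covered} if their ancestors at some depth at most $i$ form a marked pair. They are \emph{covered} if they are $j$-covered.
\end{construction}

\begin{lem}\label{lem:covered}
In Construction~\ref{con:marks}, suppose that $\beta\ge1/r$ and $\mu\ge1$ satisfy
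\begin{equation}\label{eq:hypothesis}
\bigl(1-(1-p)^d\bigr)^{\beta\mu^d}\le\frac1{32B}\qquad\text{for all }d\in[L].
\end{equation}
Put $\Lambda=1+2\beta(2r+1)$. With probability at least $0.9$, every set of pairwise covered nodes of equal depth has size at most $\mu^L\Lambda^{L/r}$.
\end{lem}

\begin{proof}
For a nonempty set $Y$ of nodes, let $T(Y)$ be the subtree formed by all their ancestors. We take a union bound over these subtrees, paying for each shared ancestor only once.

\begin{claim}\label{claim:late}
With probability at least $0.9$, the following holds for all $0\le i<j\le L$. If $Y$ is a nonempty set of pairwise covered nodes of depth $j$ whose ancestors at depth $i$ are distinct, then at most $\beta\mu^{j-i}|T(Y)|$ pairs in $Y$ are not $i$-covered.
\end{claim}

\begin{proofclaim}
Fix $i<j$ and a set $Y$ of nodes of depth $j$ with distinct ancestors at depth $i$. Put $d=j-i$ and $s=|T(Y)|$, and reveal all marks of depth at most $i$.

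A pair in $Y$ that is not $i$-covered becomes covered with probability at most $1-(1-p)^d$. These events are independent, because distinct pairs in $Y$ have distinct pairs of ancestors at every depth greater than $i$. By~\eqref{eq:hypothesis}, the probability that $(i,Y)$ violates the claim is at most $(32B)^{-s}$.

The subtree $T(Y)$ determines $Y$ and $j$, and $i<j<s$. By~\eqref{eq:subtrees}, the total probability of failure is at most $\sum_{s\ge2}s(e/32)^s<0.1$.
\end{proofclaim}

Assume that the conclusion of the claim holds. Let $\omega_j$ be the largest size of a set of pairwise covered nodes of depth $j$. We prove by induction that $\omega_j\le\mu^j\Lambda^{j/r}$. For $j\le r$ there are no marks, so $\omega_j=1$.

Let $j>r$, and let $X$ be a set attaining $\omega_j$. Let $x_i$ be the number of nodes of $T(X)$ at depth $i$. Only eligible pairs are marked, so the nodes of $X$ have distinct ancestors at depth $j-r$. That is, $x_{j-r}=\omega_j$.

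Put $\lambda=1+1/r$, choose $i\in\{0,\dots,j-r\}$ maximizing $x_i\lambda^{-i}$, and let $d=j-i\ge r$. By this choice,
\begin{equation}\label{eq:choice}
\omega_j\le\lambda^{d-r}x_i
\qquad\text{and}\qquad
x_0+\dots+x_i\le x_i\sum_{u\ge0}\lambda^{-u}=(r+1)x_i .
\end{equation}
Form $Y\subseteq X$ by keeping one node below each of the $x_i$ ancestors at depth $i$. Then $|T(Y)|\le(r+1+d)x_i$.

By Claim~\ref{claim:late}, the pairs in $Y$ that are not $i$-covered form a graph of average degree at most $2\beta\mu^d(r+1+d)$. An independent set in this graph has size at most $\omega_i$, since its ancestors at depth $i$ are pairwise covered. Tur\'an's theorem therefore gives
\[
x_i\le\mu^d\bigl(1+2\beta(r+1+d)\bigr)\omega_i .
\]

Write $d=r(1+y)$, where $y\ge0$. Then $\lambda^{d-r}\le e^y$, and
\[
1+2\beta(r+1+d)=\Lambda+2\beta ry\le\Lambda(1+y/2)\le\Lambda e^{y/2}.
\]
Since $\Lambda\ge5>e^{3/2}$, combining these bounds with~\eqref{eq:choice} gives
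\[
\omega_j\le\mu^d\Lambda e^{3y/2}\omega_i\le\mu^d\Lambda^{d/r}\omega_i\le\mu^j\Lambda^{j/r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rich}]
Put
\[
N=B^L,\qquad p=\frac1{L(32B)^r},\qquad
\ell=\left\lceil\frac{10h^2\ln N}{p}\right\rceil .
\]
Then $B^r\le\ell\le11h^2L^2(32B)^r\ln B$, so the assumption on $t$ gives
\begin{equation}\label{eq:t}
\frac{t}{B(L+1)}\ge\ell+B^r .
\end{equation}
Carry out Construction~\ref{con:marks}, and color each mark red or blue uniformly and independently. We claim that with positive probability both of the following hold.
\begin{enumerate}
\item[(a)] Every set of pairwise covered nodes of equal depth has size at most $\omega$.
\item[(b)] Let $A,A'$ be sets of $\ell$ nodes of depth $j$ such that every pair in $A\times A'$ is eligible. If at least $\ell^2/h^2$ of these pairs are not $(j-1)$-covered, then the pairs that are not $(j-1)$-covered include a red mark and a blue mark.
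\end{enumerate}
Property~(a) holds with probability at least $0.9$ by Lemma~\ref{lem:covered} with $\beta=1/r$ and $\mu=1$. Indeed, $1-(1-p)^d\le Lp=(32B)^{-r}$, and $\Lambda=5+2/r$.

For~(b), note that the marks of depth $j$ are independent of those of smaller depth. So (b) fails with probability at most
\[
2L\cdot N^{2\ell}\exp\left(-\frac{p\ell^2}{2h^2}\right)\le2LN^{-3\ell}\le\frac14 .
\]
Fix an outcome satisfying (a) and~(b).

\begin{claim}\label{claim:sets}
Let $\phi$ be an increasing map from $V(H)$ to the leaves. There are a depth $j$ and sets $A_1,\dots,A_h$, each consisting of $\ell$ nodes of depth $j$, with the following property. Whenever $u\in A_a$, $v\in A_b$ and $a\ne b$, the pair $uv$ is eligible, and $\phi$ maps some edge of $H$ to a leaf below $u$ and a leaf below $v$.
\end{claim}

\begin{proofclaim}
Assign each segment $S$ to the deepest common ancestor of $\phi(S)$. A leaf receives at most one segment. If $S$ is assigned to any other node, then $\phi(S)$ has elements on both sides of one of the $B-1$ boundaries between consecutive children of that node. No two segments straddle the same boundary. So every node receives at most $B$ segments.

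By~\eqref{eq:t}, the segments of each block are assigned to at least $\ell+B^r$ distinct nodes of one common depth. There are $(L+1)h$ blocks, so some $h$ of them give the same depth $j$. List these blocks from left to right, and let $A_1',\dots,A_h'$ be their sets of nodes at depth $j$. For $a<b$, we have $u\le v$ for all $u\in A_a'$ and $v\in A_b'$.

Let $A_a$ consist of the first $\ell$ nodes of $A_a'$. Suppose that $u\in A_a$, $v\in A_b$ and $a<b$. Then at least $B^r$ nodes $w$ of depth $j$ satisfy $u<w\le v$. Hence $j>r$, and $u,v$ have distinct ancestors at depth $j-r$. The required edge exists because $u$ and $v$ lie above the images of segments from different blocks.
\end{proofclaim}

For Item~1, let $G$ be the graph on the leaves whose edges are the uncovered pairs. By~(a), $\alpha(G)\le\omega$. Suppose that $G$ contains $H$, and apply Claim~\ref{claim:sets} to the embedding. Then every pair in $A_1\times A_2$ is eligible and uncovered, which contradicts~(b).

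For Item~2, give each covered pair of leaves the color of the mark of smallest depth that covers it. Color the remaining pairs arbitrarily. Suppose that there is a monochromatic copy of $H$, say a red one, and apply Claim~\ref{claim:sets} to it.

Let $a\ne b$, and let $uv\in A_a\times A_b$ be a pair that is not $(j-1)$-covered. It cannot carry a blue mark, since then all edges between the leaves below $u$ and the leaves below $v$ would be blue. By~(b), fewer than $\ell^2/h^2$ pairs in $A_a\times A_b$ are not $(j-1)$-covered.

Now choose one node from each $A_a$ uniformly and independently. The expected number of uncovered pairs among the chosen nodes is at most $\binom h2/h^2<1$. So there are $h>\omega$ pairwise covered nodes, contradicting~(a). The argument for a blue copy is the same.
\end{proof}

\section{Proof of Theorem~\ref{thm:triangles}}

Let $H_k$ have $k$ consecutive independent intervals, which we call \emph{blocks}. For every three blocks it has one triangle meeting all three, and these triangles partition the vertex set. Thus $\Delta(H_k)=2$ and $\chi_<(H_k)\le k$.

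\begin{lem}\label{lem:triangles}
Let $q\ge1$ and $k>24q^3$ be integers. For every sufficiently large integer $B$, there is an $H_k$-free ordered graph $G$ on $B^{q^2}$ vertices with $\alpha(G)<B^{11q}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
For Item~1 we may assume that $k>24$, since $R_<(H_k,K_n)\ge n$. Let $q$ be the largest integer with $24q^3<k$, and put $B=\lfloor n^{1/(11q)}\rfloor$. Lemma~\ref{lem:triangles} gives $R_<(H_k,K_n)\ge n^{q/11-o(1)}$, as required.

For Item~2, fix a partition of $H$ into $k$ independent intervals, some possibly empty. By adding vertices and edges, we may assume that every component is a $K_k$ with one vertex in each interval. The components then form a $k$-dimensional permutation matrix $P$. By the theorem of Klazar and Marcus~\cite{KM}, there is a constant $C=C(P)$ such that every $k$-dimensional zero-one matrix of side $m$ with more than $Cm^{k-1}$ ones contains $P$.

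Let $R=R(K_k,K_n)\le n^{k-1}$ be the ordinary Ramsey number, and let $m=\lfloor CR^k\rfloor+1$. Consider a coloring of $K_{Rm}$ with no blue $K_n$, and split its vertices into $R$ intervals of size $m$. Every transversal of these intervals contains a red $K_k$. By averaging, some $k$ of the intervals have at least $m^k/R^k>Cm^{k-1}$ transversals that are red cliques. These cliques contain the pattern $P$, which gives a red $H$. Hence $R_<(H,K_n)\le Rm=O_H(n^{k^2-1})$.
\end{proof}

To prove Lemma~\ref{lem:triangles}, we use Construction~\ref{con:marks} again, but now almost all pairs are marked. We then thin out the uncovered pairs so that no triangle meets three children of the same node. This is done with independent random maps into a triangle-free graph, in the spirit of the multicolor construction of Alon and R\"odl~\cite{AR}.

For every sufficiently large integer $D$, there is a triangle-free graph $\Gamma$ on $D^4$ vertices in which any two sets of size at least $D^3$, disjoint or not, are joined by an edge. To see this, put $m=D^4$ and consider the random graph $G(2m,m^{-0.7})$. With high probability it has $o(m)$ triangles. Since $m^{-0.7}D^3=m^{0.05}$, a union bound shows that with high probability it also has an edge between any two disjoint sets of size $\lfloor D^3/2\rfloor$. Deleting $m$ vertices that meet all triangles gives $\Gamma$.

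Given a graph $J$, call a map $y\colon V(J)\to V(\Gamma)$ \emph{empty} if it sends no edge of $J$ to an edge of $\Gamma$.

\begin{lem}\label{lem:labels}
Let $J$ be an ordered graph on $a$ vertices. To each empty map $y$ one can assign a set $P(y)\subseteq V(J)$ such that every vertex of $J-P(y)$ has degree less than $D^4$ in $J-P(y)$, and
\[
\sum_{y\text{ empty}}D^{|P(y)|}\le4^aD^{4a}.
\]
\end{lem}

\begin{proof}
Given an empty map $y$, we delete vertices of $J$ in steps. As long as the current graph has a vertex of degree at least $D^4$, let $v$ be the first such vertex, and let $S$ be its current neighborhood.
\begin{itemize}
\item If $|y(S)|\ge D^3$, delete $v$.
\item Otherwise, delete all of $S$ and record the set $y(S)$.
\end{itemize}
Let $P(y)$ be the set of deleted vertices. The degree condition holds by construction.

The \emph{transcript} of $y$ consists of the sequence of step types and the recorded sets. The step types determine every $v$ and $S$, and they determine when the process stops. There are at most $a$ steps, so at most $2^a$ sequences of types occur. There are at most $a/D^4$ steps of the second type, each with at most $2^{D^4}$ possible recorded sets. Hence there are at most $4^a$ transcripts.

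Fix a transcript, with deleted set $P$. To count the empty maps with this transcript, first choose $y$ outside $P$, and then go through the steps in reverse order. At a step of the first type, $y(S)$ is already known and has size at least $D^3$. Since $y(v)$ has no neighbor in $y(S)$, there are fewer than $D^3$ choices for $y(v)$. At a step of the second type, each vertex of $S$ is mapped into the recorded set, so it also has fewer than $D^3$ choices.

Thus at most $D^{4(a-|P|)}D^{3|P|}=D^{4a-|P|}$ maps have this transcript. Summing over all transcripts proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:triangles}]
Put
\[
L=q^2,\qquad D=B^q,\qquad N=B^L=D^q .
\]
Carry out Construction~\ref{con:marks} with $r=1$ and $p=1-B^{-1/q}$. Let $G_0$ be the graph on the leaves whose edges are the uncovered pairs. We claim that for large $B$, both of the following hold with positive probability.
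\begin{enumerate}
\item[(a)] $\alpha(G_0)\le D^2$.
\item[(b)] If a subtree contains no marked pair, and each of its nodes has at most two children in it, then it has at most $6q^3$ nodes.
\end{enumerate}
For~(a), apply Lemma~\ref{lem:covered} with $\beta=\ln(32B)$ and $\mu=B^{1/q}$. Condition~\eqref{eq:hypothesis} holds because $(1-\mu^{-d})^{\beta\mu^d}\le e^{-\beta}$. So with probability at least $0.9$,
\[
\alpha(G_0)\le D\bigl(7\ln(32B)\bigr)^L\le D^2 .
\]

If (b) fails, then it fails for a subtree with exactly $s=6qL$ nodes of positive depth. Suppose that such a subtree has $x_j$ nodes of depth $j$. Each node has at most one sibling in the subtree. So the number of eligible pairs in it is at least
\[
\sum_{j=1}^L\frac{x_j(x_j-2)}2\ge\frac{s^2}{2L}-s\ge2qs .
\]
All of these are unmarked with probability at most $B^{-2s}$. By~\eqref{eq:subtrees}, property~(b) fails with probability at most $(eB)^{s+1}B^{-2s}$, which tends to $0$ as $B\to\infty$. Fix a marking satisfying (a) and~(b).

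For $z\in[L]$, let $G_z$ consist of the edges of $G_0$ whose endpoints first differ in coordinate $z$. Choose independent uniformly random maps $y_1,\dots,y_L$ from the leaves to $V(\Gamma)$. Let $G_z'$ consist of the edges of $G_z$ that $y_z$ sends to edges of $\Gamma$. Each $G_z'$ is triangle-free. Finally, let
\[
G=G_1'\cup\dots\cup G_L' .
\]

\begin{claim}
The graph $G$ is $H_k$-free.
\end{claim}

\begin{proofclaim}
Suppose that $G$ contains $H_k$, and identify the blocks with their images. Let $T$ be the subtree of all nodes that lie above an entire block. Any two blocks are joined by an edge of $G_0$, so $T$ contains no marked pair.

Let $w$ be a node of depth $z-1$, where $z\in[L]$. There cannot be three blocks below $w$ such that no child of $w$ lies above vertices from two of them. Otherwise, the triangle meeting these three blocks would lie in $G_z'$. In particular, $w$ has at most two children in $T$. By~(b), $|T|\le6q^3$.

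Assign each block to the deepest common ancestor of its vertices, which belongs to $T$. A leaf receives at most one block. Suppose that another node $w$ receives five blocks $S_1<\dots<S_5$. Each of them has vertices below at least two children of $w$. Hence no child of $w$ lies above vertices from two of $S_1,S_3,S_5$, which we have just ruled out. So $k\le4|T|\le24q^3$, a contradiction.
\end{proofclaim}

It remains to bound $\alpha(G)$. If a set $I$ of leaves is independent in $G$, then for each $z$ the restriction of $y_z$ to $I$ is an empty map on $G_z[I]$. Let $P_z(I)$ be the set assigned to this map by Lemma~\ref{lem:labels}.

Call $I$ \emph{bad} if it is nonempty, independent in $G$, and $\sum_z|P_z(I)|\ge2q|I|$. The maps $y_z$ are independent. So by Lemma~\ref{lem:labels} and Markov's inequality, a given set of size $a\ge1$ is bad with probability at most
\[
4^{La}D^{-2qa}=4^{La}N^{-2a}.
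\]
The expected number of bad sets is therefore at most $\sum_{a\ge1}(4^L/N)^a$, which is less than $1$ for $B>8$. Fix maps $y_1,\dots,y_L$ for which there is no bad set.

Let $I$ be a nonempty independent set of $G$. At least half of its vertices lie in at most $4q$ of the sets $P_z(I)$. By the pigeonhole principle, there are $Z\subseteq[L]$ with $|Z|\le4q$ and $I'\subseteq I$ with
\[
|I'|\ge\frac{|I|}{2^{L+1}B^{4q}}=\frac{|I|}{2^{L+1}D^4}
\]
such that $I'$ is disjoint from $P_z(I)$ for all $z\notin Z$, and all words in $I'$ agree in the coordinates in $Z$.

For $z\in Z$, the graph $G_z[I']$ has no edges. For $z\notin Z$, it has maximum degree less than $D^4$. So $G_0[I']$ has maximum degree less than $LD^4$, and (a) gives $|I'|\le LD^4\alpha(G_0)\le LD^6$. For large $B$, we conclude that
\[
|I|\le2^{L+1}LD^{10}<D^{11}=B^{11q}.\qedhere
\]
\end{proof}

\end{document}
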